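\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hot}{\operatorname{h.o.t.}}

\title{Bi-Lipschitz invariance of the weighted tangent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic function germ has canonical weights, given by the first step of functorial weighted resolution. Its leading part for these weights is its weighted tangent cone. We prove that the weights are bi-Lipschitz invariants, for all germs in any number of variables. We then show that bi-Lipschitz right equivalence preserves the analytic type of the weighted tangent cone whenever the weights are positive and distinct. For weights $1/m_i$ with integers $m_i\ge3$, possibly repeated, the same holds for a generic cone, up to its homogeneous summands.

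As an application, we completely determine the bi-Lipschitz class of a generic germ with two weights, under explicit numerical conditions that can be met in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Henry and Parusi\'nski \cite{HP03} found that holomorphic function germs have continuous moduli under bi-Lipschitz right equivalence. A bi-Lipschitz change of coordinates therefore retains some of the analytic structure of a germ, and the basic problem is to say how much.

Most of what is known concerns two variables. Gradient canyons and the values of the function on polar arcs give a series of invariants \cite{PT19,Ng25,MPT25,MPT26}. Nguyen \cite{Ng26} added the transverse polynomials, which are one-variable limits of the function near a polar arc. For weighted homogeneous plane germs that are not homogeneous, C\^amara and Fernandes \cite{CF25} proved that bi-Lipschitz and analytic equivalence coincide, extending a theorem of Fernandes and Ruas on families \cite{FR13}.

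In more variables, the known invariants include the multiplicity \cite{RT97}, the rank of the Hessian \cite{NRT20}, the \L ojasiewicz exponent and the log canonical threshold \cite{BF17}. The exponents of a Brieskorn--Pham polynomial are determined, among such polynomials, by the Lipschitz geometry of its zero set \cite{BP26}. In the opposite direction, Fernandes and Ruas \cite{FR04} showed that terms of sufficiently high weighted degree can be removed. In particular, all forms of a given degree on $\C^n$ with an isolated critical point are bi-Lipschitz right equivalent.

In this paper we work with germs $f:(\C^n,0)\to(\C,0)$ for arbitrary $n$. Call weights $w_1\ge\dots\ge w_n\ge0$ \emph{admissible} if, in some coordinates, every monomial of $f$ has weighted degree at least $1$. There is a lexicographically smallest admissible system $w(f)$. Its reciprocals form the resolution invariant of Abramovich--Temkin--W\l odarczyk \cite{ATW24} and McQuillan \cite{McQ20}; a similar rule defines Catlin's multitype \cite{Ca84}. The part $f_0$ of $f$ of weighted degree $1$ is the \emph{weighted tangent cone}.

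Our first result (Theorem \ref{thm_weights}) has no hypothesis on the germs. If $\varphi$ is bi-Lipschitz and $|f|$ is comparable to $|g\circ\varphi|$, then
$$
w(f)=w(g),
$$
and $\varphi$ preserves the associated weighted norms up to constants. The multiplicity is $1/w_1$, and the rank of the Hessian at a critical point is the number of weights equal to $1/2$. So the theorem extends both of these invariants to the whole resolution invariant.

Our second result (Theorem \ref{thm_cone}) says that right equivalence preserves much more. If $f=g\circ\varphi$, then in suitable holomorphic coordinates
$$
f_0=g_0 .
$$
This holds for every $f$ with distinct positive weights. For weights $1/m_i$ with integers $m_i\ge3$, repeated in any way, it holds when $f_0$ is generic, with one unavoidable exception: a homogeneous summand in separate variables can be replaced by another. Nothing is assumed about $g$.

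Our third result (Theorem \ref{thm_class}) is a complete classification. Suppose that the weights take two values $p<q$ and that $f_0$ satisfies explicit conditions, which are generic in the range of Proposition \ref{prop_generic2}. Then $g$ is bi-Lipschitz right equivalent to $f$ if and only if it is analytically right equivalent to
$$
f+(\text{terms of weighted degree}\ \ge 1+q-p).
$$
For these germs, the bound of \cite{FR04} thus accounts for the entire difference between the two equivalences.

The proofs use rescaled limits of $\varphi$, as in \cite{Sa16,CF25,Ng26}. Section \ref{sec2} gives a metric description of Hironaka's maximal contact and proves the first result. Section \ref{sec3} treats transverse polynomials in several variables, where Hodge theory replaces the one-variable rigidity lemma of \cite{CF25}. Sections \ref{sec4} and \ref{sec5} prove the other two results, and Section \ref{sec6} contains examples.

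\section{Weights and weighted tangent cones}\label{sec2}

We write $a\lesssim b$ if $a\le Cb$ near the origin, and $a\approx b$ if also $b\lesssim a$. Coordinates $x_i$ with weights $w_i$ define the \emph{weighted norm}
$$
\rho(x)=\max_{w_i>0}|x_i|^{1/w_i}.
$$
By the Cauchy estimates, the weights are admissible for $f$ in these coordinates exactly when $|f|\lesssim\rho$.

\subsection{How the weights are constructed}

A \emph{gauge} is a function $\eta=\max_j|h_j|^{1/b_j}$, where the $h_j$ are finitely many holomorphic germs vanishing at $0$ and $b_j>0$. We call $h_j$ a generator of exponent $b_j$, and put $\ord\eta=\min_j\ord(h_j)/b_j$.

Let $\eta\not\equiv0$ and $w=1/\ord\eta$. Define $\eta^+$ to be the gauge generated by the derivatives $\partial^\alpha h_j$ with exponents $b_j-w|\alpha|$, for all $\alpha$ such that this number is positive. Then $\eta^+\ge\eta$ and $\ord\eta^+=1/w$.

\begin{lemma}\label{lem_contact}
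\begin{enumerate}[label=\rm(\alph*)]
\item For sequences of points $a\to0$ and of positive numbers $s\to0$, we have $\eta^+(a)=O(s)$ if and only if $\eta=O(s)$ on the ball $B(a,Rs^w)$ for each fixed $R$.
\item Let $v=(v_1,\dots,v_c)$ be linear combinations of the generators of $\eta^+$ of exponent $w$, chosen so that $dv_1(0),\dots,dv_c(0)$ is a basis of the span of the differentials of those generators. Complete $v$ to coordinates $(y,v)$, and put $\eta'(y)=\eta^+(y,0)$. Then
$$
c\ge1,\qquad \eta^+\approx\max\bigl(|v|^{1/w},\eta'(y)\bigr),\qquad \ord\eta'>1/w .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Taylor's formula with remainder of order $\lceil b_j/w\rceil$ in one direction, and from the Cauchy estimates in the other.

Some $h_j$ has order $b_j/w$. One of its derivatives of order $b_j/w-1$ then has nonzero differential, so $c\ge1$. We have $|v|^{1/w}\lesssim\eta^+$. By (a), the condition $\eta^+(a)=O(s)$ is unchanged when $a$ moves by $O(s^w)$. These two facts give the comparison.

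Finally, suppose that a generator of exponent $b$ has order exactly $b/w$ on $\{v=0\}$. Then one of its derivatives of order $b/w-1$ has a differential that is nonzero on $\ker dv(0)$. This derivative is a generator of exponent $w$, contrary to the choice of $v$.
\end{proof}

Starting from a gauge $\eta$ on $\C^n$, we apply the lemma repeatedly. At each stage we have coordinates $(y,z)\in Y\times Z$, positive weights on $z$, and a gauge $\eta_Y$ on $Y$ such that $1/\ord\eta_Y$ is smaller than all these weights. Put
$$
\Delta=\max\bigl(\rho(z),\eta_Y(y)\bigr).
$$
Initially $Z=0$. If $\eta_Y\not\equiv0$, we apply Lemma \ref{lem_contact} to it, add the variables $v$ to $z$ with weight $w$, and continue with $\eta_Y'$. The new function $\Delta$ is comparable to
$$
\Delta^+=\max\bigl(\rho(z),\eta_Y^+(y)\bigr).
$$
If $\eta_Y\equiv0$, we give the remaining variables weight $0$ and stop. The outcome is a non-increasing list of weights $w(\eta)$ and a weighted norm $\rho_\eta\gtrsim\eta$.

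\subsection{Bi-Lipschitz invariance of the weights}

\begin{proposition}\label{prop_compare}
Let $\eta,\tilde\eta$ be gauges on $\C^n$, and let $\varphi$ be a bi-Lipschitz homeomorphism germ of $(\C^n,0)$ with $\eta\circ\varphi\lesssim\tilde\eta$. Whatever choices are made in the construction, $w(\eta)\le w(\tilde\eta)$ lexicographically. If equality holds, then $\rho_\eta\circ\varphi\lesssim\rho_{\tilde\eta}$.
\end{proposition}

\begin{proof}
Suppose that the two constructions have so far produced the same weights, and that $\Delta\circ\varphi\lesssim\tilde\Delta$. In particular $\dim Y=\dim\tilde Y$. Let $\tau>0$ be smaller than all these weights. Consider sequences $a\to0$ and $s\to0$ such that
\begin{equation}\label{eq_flat}
\tilde\Delta(a+s^\tau u)=O(s)\quad\text{locally uniformly in }u\in\tilde Y.
\end{equation}
Along a subsequence, the maps
$$
u\longmapsto s^{-\tau}\bigl(\varphi(a+s^\tau u)-\varphi(a)\bigr)
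$$
converge locally uniformly to a bi-Lipschitz embedding $\Psi:\tilde Y\to\C^n$. Since $\Delta=O(s)$ at $\varphi(a+s^\tau u)$, the $Z$-component of this point is $o(s^\tau)$. Hence $\Psi(\tilde Y)\subset Y$. The image is closed, and it is open in $Y$ by invariance of domain, so $\Psi(\tilde Y)=Y$. By degree theory, any given ball in $Y$ is eventually covered by the $Y$-components of the rescaled maps on a fixed large ball. Therefore, along the subsequence,
\begin{equation}\label{eq_flat2}
\eta_Y=O(s)\quad\text{on }B(\varphi(a)_Y,Rs^\tau)\text{ for each fixed }R.
\end{equation}

Let $w,\tilde w$ be the next weights. For $a=0$, condition \eqref{eq_flat} holds whenever $\tau\ge\tilde w$, and \eqref{eq_flat2} gives $w\le\tau$. Thus $w\le\tilde w$. We are done if $w<\tilde w$ or if both vanish.

Otherwise take $\tau=w=\tilde w$. By Lemma \ref{lem_contact}(a) and the preceding paragraph, $\tilde\Delta^+(a)=O(s)$ implies $\Delta^+(\varphi(a))=O(s)$ along a subsequence. As this holds for all sequences, $\Delta^+\circ\varphi\lesssim\tilde\Delta^+$.

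It remains to compare the numbers of variables of weight $w$. Let $Y',\tilde Y'$ be the spaces of the next stage, and use the coordinates of that stage. For $u\in\tilde Y'$ we have $\tilde\Delta^+(s^wu)=o(s)$, and hence $\Delta^+(\varphi(s^wu))=o(s)$. So a limit of $s^{-w}\varphi(s^wu)$ embeds $\tilde Y'$ in $Y'$. If $\dim\tilde Y'<\dim Y'$, then $w(\eta)<w(\tilde\eta)$. If the dimensions are equal, the induction continues.
\end{proof}

For a nonzero germ $f$ with $f(0)=0$, write $w(f)$ and $\rho_f$ for the outcome of the construction applied to $|f|$. The weights are rational.

\begin{theorem}[Invariance of the weights]\label{thm_weights}
The list $w(f)$ is the lexicographically smallest admissible system for $f$. If $\varphi$ is a bi-Lipschitz homeomorphism germ with $|f|\approx|g\circ\varphi|$, then
$$
w(f)=w(g),\qquad \rho_f\approx\rho_g\circ\varphi .
$$
The same holds for ideals, with $|f|$ replaced by the maximum of the moduli of a set of generators.
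\end{theorem}

\begin{proof}
The system $w(f)$ is admissible because $|f|\lesssim\rho_f$. The weighted norm of any admissible system is a gauge, and the construction applied to it returns that system. So Proposition \ref{prop_compare}, with $\varphi$ the identity, gives minimality. For the rest, apply the proposition to $\varphi$ and to $\varphi^{-1}$.
\end{proof}

From now on all weights are assumed positive. This is automatic for an isolated critical point: all weights are then at most $1/2$, so $f$ is singular along the subspace of weight $0$.

Coordinates with weights $w(f)$ are \emph{adapted} if their weighted norm is comparable to $\rho_f$. In adapted coordinates $f=f_0+\hot$, where $f_0$ is weighted homogeneous of degree $1$ and $\hot$ denotes terms of higher weighted degree. Two adapted systems define the same weighted filtration. Hence $f_0$ is unique up to a graded polynomial automorphism.

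\section{Transverse polynomials in several variables}\label{sec3}

A form is \emph{nondegenerate} if its only critical point is $0$. A polynomial
$$
P=A+P_{m-1}+\dots+P_0
$$
of degree $m\ge2$ on $\C^c$ is \emph{regular} if its leading form $A$ is nondegenerate. The partial derivatives of $A$ then form a regular sequence. So $P$ has $(m-1)^c$ critical points counted with multiplicity, and every element of degree at most $m-1$ in its Jacobian ideal $J(P)$ equals $b\cdot\nabla P$ for some $b\in\C^c$. For $m\ge3$, only finitely many linear maps preserve $A$.

The centre of mass of the critical points is computed by traces on the Milnor algebra. It is therefore a polynomial in the lower coefficients of $P$, homogeneous of degree $1$ when $P_j$ has degree $m-j$. So it equals $\lambda(P_{m-1})$ for a linear map $\lambda$ depending on $A$. Translating $P$ shows that
\begin{equation}\label{eq_lambda}
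\lambda(b\cdot\nabla A)=-b .
\end{equation}
We call $P$ \emph{centred} if $\lambda(P_{m-1})=0$. A \emph{node} is a nondegenerate critical point. We say that $P$ has \emph{enough nodes} if it has more than $\frac12m(m-1)^{c-1}$ of them. For $m\ge3$ this includes every regular Morse polynomial.

Rescaling a bi-Lipschitz equivalence will produce relations of the form
\begin{equation}\label{eq_stable}
P(v)=Q(\Psi_2(u,v)),
\end{equation}
where $P,Q$ are polynomials on $\C^c$ and $\Psi=(\Psi_1,\Psi_2)$ is a bi-Lipschitz homeomorphism of $\C^a\times\C^c$.

\begin{lemma}\label{lem_easy}
Assume \eqref{eq_stable}.
\begin{enumerate}[label=\rm(\alph*)]
\item If $c=1$ and $P$ is not constant, then $\Psi_2$ is an invertible affine function of $v$ alone.
\item If $P$ is regular of degree $m$ and $\deg Q\le m$, then $Q$ is regular of degree $m$.
\item If in {\rm(b)} $P-P(0)$ is homogeneous and $Q$ is centred, then $Q-P(0)$ is homogeneous.
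\end{enumerate}
\end{lemma}

\begin{proof}
(a) The continuous map $\Psi_2(\cdot,v)$ takes values in a finite set, so it is constant. A Lipschitz map $U:\C\to\C$ with $P=Q\circ U$ is affine and invertible by \cite[Proposition 3.1]{CF25}.

(b) The norm of the gradient is the pointwise Lipschitz constant, so $|\nabla P(v)|$ and $|\nabla Q(\Psi_2(u,v))|$ are uniformly comparable. Thus $\Psi$ matches the critical sets, and by dimension $Q$ has finitely many critical points. The distances to the critical sets are also comparable. Hence $|\nabla Q(v')|\ge C|v'|^{m-1}$ for large $v'$, with $C>0$, which proves (b).

(c) Now $Q$ has a single critical point, which must be $0$. Comparing distances again shows that $Q-P(0)$ vanishes there to order $m$.
\end{proof}

For $c\ge2$ the map $\Psi_2$ need not be affine, but it acts affinely on the nodes. The proof uses Deligne's observation that a flat map between polarizable variations of Hodge structure has flat Hodge components \cite{De71}.

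\begin{proposition}\label{prop_nodes}
Assume \eqref{eq_stable}, with $P$ and $Q$ regular of degree $m\ge3$. There is an affine map $M$ such that
$$
\Psi(\C^a\times\{\zeta\})=\C^a\times\{M\zeta\}
$$
for every node $\zeta$ of $P$. If $P$ has enough nodes, then $M$ is invertible and $P=Q\circ M$.
\end{proposition}

\begin{proof}
\emph{Step 1: adding variables.}
Choose $s\ge2c+4$ so that $n=c+s$ satisfies $n+2=km$ for an integer $k$. Then $k\le s/2$. Add $\sum_{j=1}^s(\xi_j^m-m\xi_j)$ to both polynomials, and replace $\Psi$ by $\Psi\times\mathrm{id}$. It suffices to prove the first assertion for the new polynomials, since we can then set $\xi=(1,\dots,1)$. We keep the names $P,Q$ until Step 5.

The minimal exponent of an isolated critical point is positive, and adding the square of a new variable raises it by $1/2$. So all critical points of $P$ now have minimal exponent greater than $k$.

Let $X_t\subset\PP^n$ be the closure of $P^{-1}(t)$. Away from the critical values, the spaces $\mathcal H_t=H^n(\PP^n\setminus X_t;\C)$ form a polarizable variation of Hodge structure. The residue map identifies $\mathcal H_t$ with the primitive middle cohomology of $X_t$. Put $u_0=1$, let $u_1,\dots,u_n$ be the coordinates of $\C^n$, and set
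$$
\omega_i(t)=\left[\frac{u_i\,du_1\wedge\dots\wedge du_n}{(P-t)^k}\right]\in H^n(\PP^n\setminus X_t;\C).
$$

We use Griffiths' theorem \cite{Gr69} in the form given by Dimca, Saito and Wotzlaw \cite[Theorem 2.2]{DSW09}. For a reduced hypersurface $X$ of degree $m$ with minimal exponent at least $j$, forms with poles of order $j$ identify $\operatorname{Gr}_F^{n-j+1}H^n(\PP^n\setminus X)$ with the part of degree $jm-n-1$ of the Jacobian ring. Here $km-n-1=1$. So for every $t$, critical or not, $\omega_0(t),\dots,\omega_n(t)$ is a basis of $F^{n-k+1}$. Primes will denote the corresponding objects for $Q$.

\smallskip
\emph{Step 2: a flat map.}
The homeomorphism $\Psi$ matches the critical sets and preserves the homology of local Milnor fibres. So it sends $\C^a\times\{\zeta\}$, for a node $\zeta$, to $\C^a\times\{\zeta'\}$ for a node $\zeta'$. It also induces an isomorphism of local systems
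$$
H_{n-1}(P^{-1}(t))\longrightarrow H_{n-1}(Q^{-1}(t))
$$
that sends the vanishing cycle $\delta_\zeta$ to $\pm\delta'_{\zeta'}$.

These homology groups are the direct sums of the local Milnor lattices \cite{Br88}, and the local variation operators are isomorphisms \cite{AGV88}. Hence the classes invariant under monodromy form the radical of the intersection form. The quotient by the radical is the primitive homology of $X_t$, which is dual to $\mathcal H_t$. By transposition we obtain a flat map $\beta:\mathcal H'\to\mathcal H$ with $\delta_\zeta\circ\beta=\pm\delta'_{\zeta'}$.

\smallskip
\emph{Step 3: its Hodge component.}
Write $\beta=\sum_l\beta_l$, with $\beta_l$ of type $(l,-l)$. By the theorem of the fixed part \cite{De71,Sc73}, each $\beta_l$ is flat. We claim that
\begin{equation}\label{eq_beta}
\delta_\zeta\circ\beta_0=\pm\delta'_{\zeta'} .
\end{equation}
Consider the limit mixed Hodge structures at $P(\zeta)$, with their Deligne splittings $I^{i,j}$ and $I'^{\,i,j}$. The map $\beta_l$ commutes with monodromy, so it preserves the weight filtration. It shifts $F$ by $l$ and $\overline F$ by $-l$. Hence $\beta_l(I'^{\,i,j})\subset I^{i+l,j-l}$.

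Restriction to the cohomology of a Milnor fibre is a morphism of mixed Hodge structures \cite{St77}. For a node this cohomology is one-dimensional, and its type depends only on $n$. So there is an integer $e$ such that $\delta_\zeta$ and $\delta'_{\zeta'}$ vanish on all summands other than those of type $(e,e)$. On $I'^{\,e,e}$ we thus have $\delta_\zeta\circ\beta_0=\delta_\zeta\circ\beta$. On the other summands both sides of \eqref{eq_beta} vanish. This proves the claim.

\smallskip
\emph{Step 4: the matrix of $\beta_0$ is constant.}
Since $\beta_0$ preserves $F$, we can write
$$
\beta_0\,\omega'_j(t)=\sum_i E_{ij}(t)\,\omega_i(t),
$$
with $E_{ij}$ holomorphic away from the critical values.

Let $b$ be a critical value. By Step 1 there are cycles $\gamma_0,\dots,\gamma_n$ in $\PP^n\setminus X_b$ such that the matrix $\langle\gamma_l,\omega_i(t)\rangle$ is holomorphic and invertible near $t=b$. The functionals $\gamma_l\circ\beta_0$ are invariant under the local monodromy. By the local invariant cycle theorem and Alexander duality, they are represented by cycles in $\PP^n\setminus X'_b$. Their values on $\omega'_j(t)$ are therefore holomorphic at $b$. It follows that the $E_{ij}$ are entire.

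Near infinity put $t=\sigma^{-m}$ and divide the coordinates by $\sigma$. The hypersurfaces $\sigma^mP(\cdot/\sigma)=1$ form a smooth family through $\sigma=0$. The classes $\sigma^{-2}\omega_0$ and $\sigma^{-1}\omega_i$, $i\ge1$, extend to a frame of $F^{n-k+1}$ there. The same holds for $Q$, and the flat map $\beta_0$ extends. Hence $E_{ij}=O(|t|^{1/m})$, and $E_{i0}\to0$ for $i\ge1$. By Liouville's theorem all $E_{ij}$ are constant, and $E_{i0}=0$ for $i\ge1$.

\smallskip
\emph{Step 5: the nodes.}
Let $b=P(\zeta)$. By the Morse lemma, the integral of $u_i\,du_1\wedge\dots\wedge du_n/dP$ over $\delta_\zeta$ is $(t-b)^{n/2-1}$ times a holomorphic function, whose value at $b$ is $u_i(\zeta)$ times a nonzero constant independent of $i$. Differentiating $k-1$ times, and using $k\le n/2$, we obtain
$$
\langle\delta_\zeta,\omega_i(t)\rangle=(t-b)^{n/2-k}\bigl(C_\zeta u_i(\zeta)+O(t-b)\bigr),\qquad C_\zeta\ne0 .
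$$
Evaluate \eqref{eq_beta} on $\omega'_0$ and on $\omega'_j$. This gives $E_{00}\neq0$ and
$$
u_j(\zeta')=E_{00}^{-1}\sum_iE_{ij}u_i(\zeta),
$$
which is the first assertion.

Return to the original polynomials. The polynomial $R=P-Q\circ M$ has degree at most $m$ and vanishes to order at least $2$ at each of the $N$ nodes of $P$. Suppose that $R\ne0$. For a line $\ell$ through $0$, the curve $(\nabla P)^{-1}(\ell)$ has degree at most $(m-1)^{c-1}$. Since $\nabla P$ is a local isomorphism at a node, for generic $\ell$ no branch of this curve through a node lies in $\{R=0\}$. B\'ezout's theorem, applied to the components through the nodes, gives $2N\le m(m-1)^{c-1}$. So $R=0$ if $P$ has enough nodes. Then $M$ is invertible because $A$ is nondegenerate.
\end{proof}

\section{Bi-Lipschitz invariance of the weighted tangent cone}\label{sec4}

Group adapted coordinates into \emph{blocks} of equal weight:
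$$
\C^n=V_1\oplus\dots\oplus V_r,\qquad q_1<\dots<q_r .
$$
Put $Y_i=V_1\oplus\dots\oplus V_i$ and $Z_i=V_{i+1}\oplus\dots\oplus V_r$. The \emph{slices} along $V_i$ are the polynomials $f_0(y,\cdot,z)$, with $y\in Y_{i-1}$ and $z\in Z_i$.

For $t>0$, let $D_t$ act on $V_i$ by $t^{q_i}$. Then $f_t=t^{-1}f\circ D_t$ tends to $f_0$ as $t\to0$. In particular, up to additive constants, the slices along $V_r$ are the analogues of the transverse polynomials of \cite{Ng26} along the arcs $t\mapsto D_ty$.

We call the block $V_i$, with variable $v$, \emph{rigid} in either of the following cases.
\begin{enumerate}[label=(R\arabic*)]
\item $\dim V_i\ge2$, the form $f_0|_{V_i}$ is nondegenerate of degree at least $3$, the slices along $V_i$ are centred, and a generic slice has enough nodes.
\item $\dim V_i=1$, and some derivative $\kappa=\partial^\alpha f_0$ has the form
$$
\kappa=Cv^m+(\text{terms of degree}\le m-2\text{ in }v),\qquad C\in\C^*,\ m\ge1 .
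$$
Here $\alpha$ may be $0$, and it involves only variables of one-dimensional blocks of higher weight.
\end{enumerate}
We call $V_i$ \emph{split} if $f_0$ is the sum of a nondegenerate form in $v$, of degree at least $2$, and a polynomial in the other variables.

\begin{theorem}[Invariance of the cone]\label{thm_cone}
Suppose that $f$ has adapted coordinates in which every block is rigid or split. Let $g$ be any holomorphic germ bi-Lipschitz right equivalent to $f$. Then $g$ has adapted coordinates in which $g_0$ is obtained from $f_0$ by replacing the forms on the non-rigid split blocks by nondegenerate forms of the same degrees. In particular, $g_0=f_0$ if all blocks are rigid.
\end{theorem}

Let $f=g\circ\varphi$. By Theorem \ref{thm_weights}, $g$ has the same weights, and in adapted coordinates the maps $\varphi_t=D_t^{-1}\varphi D_t$ are locally uniformly bounded as $t\to0$. They satisfy $f_t=g_t\circ\varphi_t$. They need not be equicontinuous, so we take limits one block at a time.

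Call $y'\in Y_i$ a \emph{partner} of $y\in Y_i$ if it is the limit of the $Y_i$-components of $\varphi_t(y_t,0)$ for some sequences $t\to0$ and $y_t\to y$. Every point has a partner.

\begin{lemma}\label{lem_partner}
Let $y'\in Y_{i-1}$ be a partner of $y$. There is a bi-Lipschitz homeomorphism $\Psi$ of $Y_{i-1}\times V_i$ such that $(y',\Psi_2(u,v))$ is a partner of $(y,v)$ for all $(u,v)$.
\end{lemma}

\begin{proof}
Let $e_t$ be the $Y_{i-1}$-component of $\varphi(D_ty_t,0,0)$. Consider the uniformly bi-Lipschitz maps
$$
(u,v)\longmapsto t^{-q_i}\bigl(\varphi(D_ty_t+t^{q_i}u,\,t^{q_i}v,\,0)-e_t\bigr).
$$
The argument of $\varphi$ is $D_t(y+o(1),v,0)$. Since $\varphi_t$ is locally bounded, so are these maps, and their $Z_i$-components tend to $0$. A subsequence converges to a bi-Lipschitz map $\Psi:Y_i\to Y_i$, which is onto by invariance of domain. The $Y_{i-1}$-component of the value of $\varphi$ is $e_t+O(t^{q_i})=D_t(y'+o(1))$. This gives the partner relation.
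\end{proof}

\begin{lemma}\label{lem_one}
Let $F(v,z)$ be a polynomial, $G(u,v,z)$ a continuous function, and $\mathcal L$ a finite set of invertible linear maps. Suppose that for all $u$ and all $v$ in a nonempty Zariski open set, $F(v,\cdot)=G(u,v,L\,\cdot)$ for some $L\in\mathcal L$. Then a single $L$ works for all $(u,v)$.
\end{lemma}

\begin{proof}
Let $C_L$ be the closed set where $L$ works. Shrink the Zariski open set so that, whenever a map $L^{-1}L'$ preserves $F(v,\cdot)$ at one of its points, it does so for all $v$. Over this set, any two of the $C_L$ are equal or disjoint. The set of such $(u,v)$ is connected and dense, so one $C_L$ is everything.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cone}]
We prove the following statement by descending induction on $i$. Along the way we make graded changes of the coordinates of $g$, and replace split forms in $f_0$.

\smallskip
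$(*_i)$ \emph{There are a nonempty Zariski open set $U_i\subset Y_i$ and a finite set $\mathcal L_i$ of block diagonal automorphisms of $Z_i$ with the following property. If $y\in U_i$ and $y'$ is a partner of $y$, then $f_0(y,\cdot)=g_0(y',L\,\cdot)$ for some $L\in\mathcal L_i$.}

\smallskip
Statement $(*_r)$ follows from $f_t=g_t\circ\varphi_t$, and $(*_0)$ is the theorem. Assume $(*_i)$. Take a generic $y\in Y_{i-1}$ and any partner $y'$. By Lemmas \ref{lem_partner} and \ref{lem_one}, there is $L\in\mathcal L_i$ such that
\begin{equation}\label{eq_step}
f_0(y,v,z)=g_0\bigl(y',\Psi_2(u,v),Lz\bigr)\quad\text{for all }u,v,z .
\end{equation}

Suppose first that $V_i$ satisfies (R1) or is split. By Lemma \ref{lem_easy}(b), the form $A'=g_0|_{V_i}$ is nondegenerate. The centre of mass of the critical points of a slice of $g_0$ is a weighted homogeneous polynomial of degree $q_i$ in the other variables. It therefore depends only on $Y_{i-1}$. Translating $v$ by it is a graded coordinate change that preserves $(*_i)$. We make this change once, and may then assume that the slices of $g_0$ are centred.

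In case (R1), Proposition \ref{prop_nodes} gives
\begin{equation}\label{eq_next}
f_0(y,v,z)=g_0(y',Mv,Lz)
\end{equation}
for each generic $z$, with $M$ affine. Both slices are centred, so $M$ is linear. It satisfies $A'\circ M=f_0|_{V_i}$, so it lies in a fixed finite set. One $M$ then works for a Zariski dense set of $z$, and hence for all $z$. This proves $(*_{i-1})$.

If $V_i$ is split and not rigid, Lemma \ref{lem_easy}(c) gives
$$
g_0(y',v,Lz)=A'(v)+f_0(y,0,z).
$$
Replace the form on $V_i$ in $f_0$ by $A'$. This does not affect the hypotheses on the lower blocks, and \eqref{eq_next} holds with $M$ the identity.

In case (R2), Lemma \ref{lem_easy}(a) gives $\Psi_2=Mv+b$ with $M\ne0$. Put $\kappa'=\partial^\alpha g_0$ and apply $\partial^\alpha$ to \eqref{eq_step}. Since $L$ acts by scalars on the variables involved,
$$
\kappa(y,v,z)=\chi_L\,\kappa'(y',Mv+b,Lz)
$$
for a constant $\chi_L\ne0$. The polynomial $\kappa'$ has weighted degree $mq_i$. So its coefficient of $v^m$ is a constant $C'$, which must be nonzero, and its coefficient of $v^{m-1}$ depends only on $Y_{i-1}$. We remove the latter by a graded translation of $v$. Then $b=0$ and $C=\chi_LC'M^m$. Thus \eqref{eq_next} holds with $M$ in a fixed finite set.
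\end{proof}

\begin{corollary}\label{cor_distinct}
If the weights of $f$ are positive and pairwise distinct, then every germ bi-Lipschitz right equivalent to $f$ has the same weighted tangent cone, up to a graded automorphism.
\end{corollary}

\begin{proof}
Let $v$ be the variable of $V_i$. In any adapted coordinates, $f_0$ contains a monomial $v^mz^\alpha$ with $m\ge1$ and $z\in Z_i$. Otherwise we could lower $q_i$ by a small $\varepsilon$ and raise all smaller weights by $\varepsilon/q_i$. This would give a lexicographically smaller admissible system.

Put $\kappa=\partial^\alpha f_0$ and remove its term in $v^{m-1}$ by a graded translation of $v$. Doing this for $i=r,\dots,1$ in turn, we obtain (R2) for every block.
\end{proof}

Now suppose that the numbers $m_i=1/q_i$ are integers, all at least $3$. Call a weighted homogeneous polynomial $f_0$ of degree $1$ \emph{general} if all forms $A_i=f_0|_{V_i}$ are nondegenerate, all slices are centred, and every block is rigid or split.

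\begin{proposition}\label{prop_generic}
\begin{enumerate}[label=\rm(\alph*)]
\item If $f_0$ is general, then every germ $f=f_0+\hot$ has the given weights, and the given coordinates are adapted.
\item For any integers $m_1>\dots>m_r\ge3$ and any block dimensions, every polynomial in a nonempty Zariski open set becomes general after a graded coordinate change.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We follow the construction of Section \ref{sec2}. Suppose that it has reached a submanifold given by equations $z+\hot=0$ and parametrized by $Y_i$. Suppose also that each generator has weighted order at least its exponent. One generator is the restriction of $f$, which equals $f_0|_{Y_i}+\hot$ and contains $A_i$. So the next weight is $q_i$, and the new generators of exponent $q_i$ have differentials in $V_i^*$.

Apply $\lambda$ to the part of degree $m_i-1$ of the Taylor expansion of this restriction in the $V_i$-direction. This gives linear combinations of those generators. By \eqref{eq_lambda} and centring, they equal $-v+\hot$ Choosing them in Lemma \ref{lem_contact}(b) continues the induction.

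(b) Centre the blocks $V_r,\dots,V_1$ in turn, requiring each form $A_i$ to be nondegenerate when it is reached. This defines a regular map on a Zariski open set, and it fixes the centred polynomials. Having enough nodes is Zariski open. So for each block with $c=\dim V_i\ge2$, it suffices to find one centred example satisfying (R1), unless the block is always split.

If the block is not always split, there are integers $e_j\ge0$ with $\sum e_jq_j=1$ and $0<e_i<m_i$. Take $e_i$ minimal. Then $e_i\le m_i/2$, since otherwise doubling the other $e_j$ would replace $e_i$ by $2e_i-m_i$. If $e_l=m_l-1$ for some $l$, replace $e_l$ by $m_l-2$ and double the others. The other blocks that occur then have $m_j>m_l\ge3$ and $e_j\le2m_j/3$. In either case no $e_j$ equals $m_j-1$, and
\begin{equation}\label{eq_count}
2(e_i-1)^2<(m_i-1)(m_i-2).
\end{equation}

Take $f_0=\sum_j A_j+B\prod_{j\ne i}\ell_j^{e_j}$, where $\ell_j$ is a nonzero linear form on $V_j$ and $B$ is a generic form of degree $e_i$ on $V_i$. This polynomial is centred, and one of its slices is $A_i+B$ plus a constant. By Sard's theorem, the nonzero critical points of this slice are nodes. There are $(m_i-1)^c-(e_i-1)^c$ of them, which is enough by \eqref{eq_count}.
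\end{proof}

\begin{corollary}\label{cor_wh}
Two general weighted homogeneous polynomials are bi-Lipschitz right equivalent if and only if they have the same weights and differ by a replacement of split forms and a graded automorphism.
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{prop_generic}(a) and Theorems \ref{thm_weights} and \ref{thm_cone}. Sufficiency holds because nondegenerate forms of the same degree on the same space are bi-Lipschitz right equivalent \cite{FR04}.
\end{proof}

\section{Classification of germs with two weights}\label{sec5}

Let $\C^n=X\oplus Z$, where $\dim X=a$ and $\dim Z=c$, with weights $p=1/m'<q=1/m$. Let $f_0(x,z)$ be general, with an isolated critical point and no split block. Write $P_x=f_0(x,\cdot)$. We impose two conditions.
\begin{enumerate}[label=(C\arabic*)]
\item For generic $x$, every polynomial of degree at most $m$ that vanishes at the nodes of $P_x$ belongs to $J(P_x)$.
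\item The map $x\mapsto P_x$ is an immersion on $X\setminus\{0\}$ outside a set of codimension at least $2$.
\end{enumerate}

\begin{proposition}\label{prop_generic2}
Put $e=m/\gcd(m,m')$. Let $N$ be the number of monomials in $z$ whose degree is divisible by $e$ and at most $m-2$. Suppose that $N>a$, and that $e\le2$ or $c(m-e)>m$. Then a generic $f_0$ satisfies all the conditions above after centring.

In particular, this applies if $c\ge2$ and $\gcd(m,m')\ge\max(3,a+1)$.
\end{proposition}

\begin{proof}
The degrees in $z$ that can occur in $f_0$ are the multiples of $e$. Since $N\ge2$, a generic $f_0$ has no split block. It has an isolated critical point because the sum of pure powers does.

Condition (C2) is open. It holds for $A(z)+\sum\kappa_\alpha(x)z^\alpha$, where the sum runs over the $N$ monomials and the forms $\kappa_\alpha$ are generic. Indeed, the Jacobian matrix of $(\kappa_\alpha)$ can be prescribed at any $x\ne0$. By transversality, its rank drops on $X\setminus\{0\}$ in codimension at least $N-a+1$.

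If $e\le2$, a generic $P_x$ is Morse, and (C1) is clear. If $e\ge3$, its critical points are nodes and an ordinary $e$-fold point at $0$. Let $h$ have degree at most $m$ and vanish at the nodes. Let $\mu$ be a monomial of degree at most $c(e-2)$. Then $\deg(h\mu)<c(m-2)$, so the Grothendieck residues of $h\mu$ with respect to $\nabla P_x$ sum to zero by the Euler--Jacobi theorem \cite[Chapter 5]{GH78}. The nodes contribute nothing, so the residue at $0$ vanishes. These monomials span the local Milnor algebra at $0$. Local duality now gives $h\in J(P_x)$.

For the last assertion, the hypotheses give $e\le m/3$ and $N\ge\gcd(m,m')$.
\end{proof}

\begin{theorem}[Classification]\label{thm_class}
Let $f=f_0+\hot$, with $f_0$ as above satisfying {\rm(C1)} and {\rm(C2)}. A holomorphic germ $g$ is bi-Lipschitz right equivalent to $f$ if and only if there is a biholomorphic germ $\theta$ such that $g\circ\theta-f$ has weighted order at least $1+q-p$.
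\end{theorem}

\begin{proof}
Put $\gamma=q-p$.

\emph{Sufficiency.} We use the vector field of \cite{FR04}. Let $h$ have weighted order at least $1+\gamma$, and put $F=f+sh$ for $0\le s\le1$. Choose positive integers $k_i$ such that $k_i(1-w_i)=K$ is independent of $i$. As $f_0$ has an isolated critical point, $W=\sum|\partial_iF|^{2k_i}\approx\rho^{2K}$. The field
$$
\xi_i=-h\,|\partial_iF|^{2k_i-2}\,\overline{\partial_iF}/W
$$
satisfies $dF(\xi)=-h$. We have $\xi_i=O(\rho^{\gamma+w_i})$, and its real derivatives in the $j$th variable are $O(\rho^{\gamma+w_i-w_j})=O(1)$. So $\xi$ is Lipschitz, uniformly in $s$. Its flow gives a bi-Lipschitz right equivalence between $f$ and $f+h$.

\smallskip
\emph{Necessity.} By Theorem \ref{thm_cone}, we may assume that $g=f_0+\hot$ and $f=g\circ\varphi$. We compare critical values of slices, as is done for polar values in \cite{HP03,Ng25,MPT25}.

\smallskip
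\emph{Step 1: normalizing $\varphi$.}
Let $\psi_t(x)$ be the $X$-component of $\varphi_t(x,0)$. As in Lemma \ref{lem_partner} with $i=1$, these maps converge along a sequence to a bi-Lipschitz homeomorphism $\psi$ of $X$. For generic $x$, apply that lemma with $i=2$, followed by Proposition \ref{prop_nodes} or Lemma \ref{lem_easy}(a). Along a subsequence we obtain a linear symmetry $M_x$ of $f_0|_Z$ such that
\begin{equation}\label{eq_match}
P_x=P_{\psi(x)}\circ M_x,\qquad \varphi_t(x,z_t)\longrightarrow(\psi(x),M_x\zeta)
\end{equation}
whenever $z_t$ tends to a node $\zeta$ of $P_x$.

By Lemma \ref{lem_one}, $P_{\psi(x)}$ depends holomorphically on $x$. By (C2), $\psi$ is therefore holomorphic outside a closed set of measure zero. Since it is Lipschitz and fixes $0$, it is entire and hence linear.

Choose a countable Zariski dense set $S$ of generic points, and a diagonal subsequence that serves for all of them. There are finitely many possible $M_x$, so after passing to a Zariski dense subset we may assume that $M_x=M$ on $S$. Then $(\psi,M)$ is a linear symmetry of $f_0$. Composing $g$ with it, we may assume that $\psi$ and $M$ are the identity.

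\smallskip
\emph{Step 2: critical values.}
Fix $x\in S$ and put $x_t=\psi_t(x)$. For $x'$ near $x$, let $c_t^f(x')$ be the vector of critical values of $f_t(x',\cdot)$ at the critical points close to the nodes of $P_x$. Define $c_t^g$ in the same way. We claim that
\begin{equation}\label{eq_values}
c_t^f(x)=c_t^g(x_t)+O(t^\gamma),\qquad x_t\to x .
\end{equation}

Let $z_t\to\zeta$ be such a critical point of $f_t(x,\cdot)$, and put $(\tilde x_t,\tilde z_t)=\varphi_t(x,z_t)$. At $D_t(x,z_t)$ we have $|\nabla f|=|\partial_xf|=O(t^{1-p})$. The same bound holds for $|\nabla g|$ at the image point, so $\partial_zg_t(\tilde x_t,\tilde z_t)=O(t^\gamma)$. Moreover $\tilde z_t\to\zeta$ by \eqref{eq_match}, and $\tilde x_t-x_t=O(t^\gamma)$ because $\varphi$ is Lipschitz. As $\zeta$ is a node, $\tilde z_t$ is within $O(t^\gamma)$ of the corresponding critical point of $g_t(x_t,\cdot)$. Since $f_t(x,z_t)=g_t(\tilde x_t,\tilde z_t)$, this proves \eqref{eq_values}.

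\smallskip
\emph{Step 3: removing one degree.}
Suppose that $f-g=h+\hot$, with $h$ weighted homogeneous of degree $1+\varepsilon$ and $0<\varepsilon<\gamma$. Then $h$ has degree at most $m$ in $z$. By \eqref{eq_values},
\begin{equation}\label{eq_first}
c_t^g(x_t)-c_t^g(x)=t^\varepsilon\bigl(h(x,\zeta)\bigr)_\zeta+o(t^\varepsilon).
\end{equation}

The ring $\mathcal M=\C[x,z]/(\partial_zf_0)$ is a free $\C[x]$-module, whose fibre at $x$ is the Milnor algebra of $P_x$. The classes of $\partial_{x_1}f_0,\dots,\partial_{x_a}f_0$ are independent in this fibre at every point where $x\mapsto P_x$ is an immersion. Indeed, a relation has the form $v\cdot\partial_xf_0(x,\cdot)=b\cdot\nabla P_x$. Apply $\lambda$ to its part of degree $m-1$. All slices are centred, so \eqref{eq_lambda} gives $b=0$, and then $v=0$.

The differentials of $c_t^g$ at $x\in S$ converge to $v\mapsto(v\cdot\partial_xf_0(x,\zeta))_\zeta$. This map is injective by (C1) and the independence just proved. So \eqref{eq_first} shows that $t^{-\varepsilon}(x_t-x)$ is bounded. For a limit point $v$, the polynomial $h(x,\cdot)-v\cdot\partial_xf_0(x,\cdot)$ vanishes at all nodes. By (C1), it lies in $J(P_x)$.

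Since $S$ is Zariski dense, we obtain
$$
h\wedge\partial_{x_1}f_0\wedge\dots\wedge\partial_{x_a}f_0=0\quad\text{in }\textstyle\bigwedge^{a+1}\mathcal M .
$$
On the immersion locus there is thus a unique holomorphic $v(x)$ with $h=v(x)\cdot\partial_xf_0$ in $\mathcal M$. It is weighted homogeneous of degree $p+\varepsilon>0$. By (C2) and the removable singularity theorems it extends to $X$, so it is a polynomial. Hence
$$
h=v(x)\cdot\partial_xf_0+b(x,z)\cdot\partial_zf_0,
$$
with $b$ weighted homogeneous of degree $q+\varepsilon$.

Replace $g$ by $g(x+v(x),z+b(x,z))$. This raises the weighted order of $f-g$. The coordinate change maps fibres of the projection to $X$ into fibres, and its conjugates by $D_t$ tend to the identity. So \eqref{eq_values} remains true, with new points $x_t\to x$. After finitely many steps, $f-g$ has weighted order at least $1+\gamma$.
\end{proof}

\begin{remark}
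When weights are repeated, we do not know whether the condition on nodes in Theorem \ref{thm_cone} can be dropped. With three or more different weights, our results concern the weighted tangent cone only; they do not say which higher terms are invariant.
\end{remark}

\section{Examples}\label{sec6}

\begin{example}
The weights are not topological invariants. The Brian\c con--Speder family $z^5+szy^6+xy^7+x^{15}$ is topologically trivial \cite{BS75}. The construction of Section \ref{sec2} gives the weights $(\frac15,\frac18,\frac18)$ for $s=0$ and $(\frac15,\frac2{15},\frac1{15})$ for $s\ne0$.
\end{example}

\begin{example}
Let $A(z)$ be a nondegenerate form of degree $m\ge3$. The bi-Lipschitz type of $A(z)+x^{2m}$ does not depend on $A$. Now choose a linear form $\ell$ such that $A+\ell$ is Morse, and put
$$
f_A=A(z)+x^{2m-2}\ell(z)+x^{2m}.
$$
This polynomial is general, and both blocks are rigid. By Theorem \ref{thm_cone}, every germ bi-Lipschitz right equivalent to $f_A$ has initial form linearly equivalent to $A$. So the bi-Lipschitz type of $f_A$ determines the smooth projective hypersurface $\{A=0\}$ up to projective equivalence.
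\end{example}

The last example shows that the threshold of Theorem \ref{thm_class} is attained. For $k\ge2$, let
$$
f=x^{3k}+\sum_{i=1}^3\bigl(z_i^3-3x^{2k}z_i\bigr).
$$

\begin{claim}
For $j\ge1$, the germ $f+x^jz_1z_2z_3$ is bi-Lipschitz right equivalent to $f$ if and only if $j\ge k-1$.
\end{claim}

\begin{proof}
Here $p=1/(3k)$ and $q=1/3$. The slice $P_1$ is Morse, with the nonzero critical values $1\pm2$ and $1\pm6$. So $f$ has an isolated critical point and Theorem \ref{thm_class} applies. The monomial $h=x^jz_1z_2z_3$ has weighted degree $1+jp$, which is at least $1+q-p$ exactly when $j\ge k-1$.

Let $j<k-1$, and suppose that $(f+h)\circ\theta-f$ has weighted order at least $1+q-p$. By Theorem \ref{thm_weights}, $\theta$ preserves the weighted filtration. Its graded part preserves $f$, so we may assume that this part is the identity. If the first nontrivial term $\xi$ of $\theta$ raises degrees by less than $jp$, then $\xi f=0$, and we remove it by composing with the flow of $-\xi$. We may therefore assume that $h=-\xi f$, where $\xi$ raises degrees by $jp$.

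The $x$-component of $\xi$ does not involve $z$, and its other components have degree at most $1$ in $z$. Comparing the terms that are cubic in $z$ gives $h\in(z_1^2,z_2^2,z_3^2)$, which is false.
\end{proof}

\end{document}
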